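\documentclass[12pt]{iopart}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\Var}{\mathop{\rm Var}\nolimits}
\newcommand{\E}{\mathsf{E}}
\newcommand{\K}{\mathcal{K}}
\begin{document}
\title[Ultimate squeezing by self- and cross-phase modulation]
{Self- and cross-phase modulation of light pulses in a causal inertial Kerr medium:\\
the ultimate depth of the squeezing spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The deepest quadrature squeezing that self- and cross-phase modulation can produce
from coherent light is found for an inertial Kerr medium. The reservoir noise required
by causality is included, and the field is not linearized. Let $\gamma$ be the
nonlinear phase shift per photon and $\rho$ the ratio of the cross- and
self-modulation coefficients. It is proved that at any positive temperature the
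homodyne spectrum, in shot-noise units, is at least
$c[\sqrt{(1+\rho)\gamma}+\gamma]$ for all pulse shapes, energies and local
oscillators. It is shown that a short pump followed by a few probes approaches this
limit at any prescribed frequency. The optimum is of order $\gamma^{1/2}$ for every
$\rho>-1$ and equals $\gamma^{1+o(1)}$ for $\rho=-1$. For small $\gamma$ both values
lie below the limit $\gamma^{2/5}$ of the ideal single-mode Kerr medium.
\end{abstract}

\maketitle

\section{Introduction}

Self-phase modulation (SPM) in a Kerr medium squeezes the quadrature fluctuations of
coherent light \cite{KY}. The squeezing cannot grow indefinitely with intensity,
because the uncertainty ellipse bends into a crescent. For one mode the resulting
limit was analysed by Bajer, Miranowicz and Tana\'s \cite{BMT}. If $\gamma\ll1$ is the
phase shift per photon and $\Phi\gg1$ the mean nonlinear phase, the residual noise
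near the optimum is $S\approx1/(4\Phi^2)+2\gamma\Phi^3$ in shot-noise units. Its
minimum over the intensity is
\begin{equation}\label{single}
S_{\rm one\ mode}\approx\frac{5}{12}(12\gamma)^{2/5}.
\end{equation}
Limits due to loss and other imperfections are discussed in \cite{Kunz,Dean}.

For pulses the response time of the nonlinearity has to be kept \cite{Blow,JS}, and
this has been done in two ways. Popescu and Chirkin \cite{PC} used a time-symmetric
kernel without reservoir noise. They treated SPM together with cross-phase modulation
(XPM) and found that the intensity of a second pulse shifts the frequency of best
squeezing. Their spectra assume a small phase shift per photon and pulses much longer
than the response time. Boivin, K\"artner and Haus \cite{BKH} kept the response causal,
which requires a phase-noise reservoir, and solved this model for SPM. It was extended
to XPM in \cite{Shapiro,Dove}. The Raman-noise limits on squeezing derived from it
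\cite{SB,Voss} are linearized about a continuous pump, and pulsed fibre squeezers have
been optimized numerically \cite{Andrianov}. We know of no result giving the best
squeezing over all waveforms beyond linearization.

In this paper we find the order of that optimum in the causal SPM--XPM model. We prove
a lower bound for arbitrary coherent inputs and local oscillators, and we construct a
pulse sequence that reaches it at a chosen frequency. The exponent $2/5$ in
(\ref{single}) is replaced by $1/2$, and by $1$ when XPM is equal and opposite to SPM.
The construction uses the known idea of reading a photon number from the phase of a
probe \cite{Imoto}, in the short-pulse form familiar from optomechanics
\cite{Vanner,Clarke} and impulsive Raman scattering \cite{Glerean}. The lower bound is
related to the square-root limit set by a static phase jitter \cite{Aoki}. Here,
however, the phase noise is a time-dependent quantum field which the pulses themselves
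drive.

The plan is as follows. Section \ref{s2} gives the quantum equations and states the
two bounds. Section \ref{s3} represents the Bose operators through photon arrival
times. Section \ref{s4} derives exact correlation functions and a decomposition of the
quadrature variance into non-negative terms. Section \ref{s5} proves the bounds on the
spectrum, and section \ref{s6} concludes.

\section{Quantum equations for SPM and XPM in a causal medium}\label{s2}

\subsection{Nonlinear response and reservoir noise}

Two channels $j=1,2$, for example two polarizations, travel with a common group
velocity. As in \cite{PC}, we neglect loss, dispersion and energy exchange between
them. Time is measured in the moving frame, in units of the response time $\tau_r$.
The field operators obey \cite{BKH,Shapiro}
\begin{equation}\label{eom}
\fl \frac{\partial\hat A_j(t,z)}{\partial z}=i\Bigl[\beta\sum_k r_{jk}\int
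h(t-t')\hat n_k(t',z)\,dt'+\hat m_j(t,z)\Bigr]\hat A_j(t,z),
\end{equation}
where $\hat n_k=\hat A_k^+\hat A_k$, $r_{11}=r_{22}=1$ and $r_{12}=r_{21}=\rho$. The
figures of \cite{PC} correspond to $\rho=1/2$.

We write $x=(j,t)$, $y=(k,t')$ and $\int dx=\sum_j\int dt$. The operators $\hat n_k$
are conserved, so the output field is
\begin{equation}\label{io}
\fl \hat B(x)=e^{i\hat m(x)}e^{i\hat\theta(x)}\hat A(x),\qquad
\hat\theta(x)=\int g(x,y)\hat n(y)\,dy,\qquad g(x,y)=\gamma r_{jk}h(t-t').
\end{equation}
Here $\gamma=\beta z$, $\hat A(x)$ is the input field, and $\hat m(x)$ is the noise
integrated along the medium. This noise is Hermitian and Gaussian, has zero mean and
is independent of the input light. Its correlator is
\begin{eqnarray}
\K(x,y)=\langle\hat m(x)\hat m(y)\rangle=\gamma r_{jk}K(t-t'),\label{K1}\\
K(t)=\int\sigma(\omega)e^{-i\omega t}\frac{d\omega}{2\pi},\qquad
\sigma(\omega)=\frac{2\im H(\omega)}{1-e^{-\omega/\Theta}},\label{K2}
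\end{eqnarray}
with $H(\omega)=\int h(t)e^{i\omega t}dt$ and $\Theta=k_BT\tau_r/\hbar$. Positivity of
$\K$ requires $|\rho|\le1$. The case $\rho=-1$ describes a material coordinate that
raises the refractive index of one channel and lowers that of the other equally. We put
\[
\varepsilon=1+\rho,\qquad K_0=K(0),
\]
and assume $0<\gamma\le1$ and $\Theta>0$.

Two conditions are imposed on the real response function.
\begin{enumerate}
\item $h$ is continuous and vanishes for $t\le0$. On $t\ge0$ it has three continuous
derivatives, and these decay exponentially together with $h$.
\item $\im H(\omega)\ge c\,\omega(1+\omega)^{-4}$ for $\omega>0$.
\end{enumerate}
Throughout, $c$ and $C$ denote positive constants that may change from line to line.
They depend only on $h$ and $\Theta$ unless stated otherwise.

Conditions (i) and (ii) hold for the damped-oscillator response of
\cite{Shapiro,Dove} with any damping, and for finite positive sums of such responses.
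The overdamped case is the exponential law of \cite{PC} with a finite rise time. Some
rise time is necessary, since a jump of $h$ at $t=0$ makes $K_0$ diverge.

We shall use an elementary estimate. Let $G(t)$ be continuously differentiable on the
line and have three continuous derivatives on each closed half-line. Suppose that $G$
and these derivatives are bounded by $De^{-c|t|}$. Three integrations by parts give
\begin{equation}\label{fourier}
|\tilde G(\omega)|\le CD(1+|\omega|)^{-3},\qquad
\tilde G(\omega)=\int G(t)e^{i\omega t}dt.
\end{equation}
For $G(t)=h(t)-h(-t)$ this shows that $\im H=O(|\omega|^{-3})$. Hence $K$ is
continuous, and
\begin{equation}\label{sumrule}
h'(+0)=\frac2\pi\int_0^\infty\omega\im H(\omega)\,d\omega>0.
\end{equation}

\subsection{Homodyne spectrum and its limiting values}

The input is a coherent state with an arbitrary square-integrable amplitude
$\alpha(x)$. A local oscillator with an arbitrary square-integrable complex profile
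$f(x)$ defines the quadrature
\begin{equation}
\hat X[f]=\int\bigl[f^*(x)\hat B(x)+f(x)\hat B^+(x)\bigr]dx,
\end{equation}
whose variance we denote by $V[f]$. The Fourier component of the photocurrent is
$\hat I_\Omega=\hat X[f\cos\Omega t]+i\hat X[f\sin\Omega t]$, and its two parts
commute. The noise spectrum in shot-noise units is therefore
\begin{equation}\label{spec}
S(\Omega)=\frac{\langle\Delta\hat I_\Omega^+\Delta\hat I_\Omega\rangle}{\int|f|^2dx}
=\frac{V[f\cos\Omega t]+V[f\sin\Omega t]}{\int|f|^2dx}.
\end{equation}

Our results are the following two bounds.

\emph{Lower bound.} There is a constant $c>0$, depending only on $h$ and $\Theta$,
such that for all $\gamma\le1$, $|\rho|\le1$, $\alpha$, $f$ and $\Omega$
\begin{equation}\label{lower}
S(\Omega)\ge c\bigl[\sqrt{(1+\rho)\gamma}+\gamma\bigr].
\end{equation}

\emph{Attainment.} Fix a frequency $\Omega$ and an integer $R\ge1$. There are
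constants $C$ and $\gamma_0$, depending only on $h$, $\Theta$, $\Omega$ and $R$, with
the following property. For all $\gamma\le\gamma_0$ and $|\rho|\le1$, a pump pulse,
at most $2R$ probe pulses and a suitable local oscillator give
\begin{equation}\label{upper}
S(\Omega)\le C\bigl[\sqrt{(1+\rho)\gamma}+\gamma^{2R/(2R+1)}\bigr].
\end{equation}

\section{Bose operators in the representation of photon arrival times}\label{s3}

\subsection{Permutation relations}

The definition of $\hat\theta$ and Eqs.\ (\ref{K1}), (\ref{K2}) give
\begin{equation}\label{perm}
\fl \hat A(x)e^{i\hat\theta(y)}=e^{i\hat\theta(y)+ig(y,x)}\hat A(x),\qquad
[\hat m(x),\hat m(y)]=-i[g(x,y)-g(y,x)].
\end{equation}
When two output operators are interchanged, the phase factors produced by these two
relations cancel. Thus $[\hat B(x),\hat B(y)]=0$ and
$[\hat B(x),\hat B^+(y)]=\delta_{jk}\delta(t-t')$. The operators $\hat m_1(t)$ and
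$\hat m_2(t)$ commute at equal times.

\subsection{Poisson representation}

The phase of $\alpha$ can be absorbed into $f$, so we take $\alpha\ge0$. Where
$\alpha=0$ the output is in the vacuum state. The part of $f$ located there adds its
own squared norm to $V[f]$. It is therefore enough to consider $f$ supported on the
set $\alpha>0$.

We use the standard identification of Fock space with functions of a Poisson process
\cite{Meyer,LP}. Let $\Pi$ be the Poisson process of photon arrivals with intensity
$\alpha^2(x)dx$, and let $\E$ denote its average. A function $F(\Pi)$ represents the
state whose $n$-photon wave function is
\[
e^{-\int\alpha^2dx/2}(n!)^{-1/2}\alpha(x_1)\cdots\alpha(x_n)F(\{x_1,\dots,x_n\}).
\]
The squared norm is $\E|F|^2$, and the coherent state is $F=1$. The operator
$\hat n(x)dx$ multiplies by the counting measure $\Pi(dx)$, while
\begin{equation}
\fl \hat A(x)F=\alpha(x)F(\Pi+x),\qquad
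\hat A^+(x)F\,dx=\alpha^{-1}(x)F(\Pi-x)\Pi(dx).
\end{equation}
Here $\Pi\pm x$ means that a point is added or removed.

The phase $\hat\theta(x)$ becomes the random variable
$\theta(x)=\int g(x,y)\Pi(dy)$. By condition (i) it depends only on photons that
arrive strictly before $t$. Such processes are called predictable.

Let $\Psi$ be the initial state of the light and of the purified reservoir. With
$dM=\Pi(dx)-\alpha^2dx$ we have
\begin{equation}\label{action}
\fl \hat B(x)\Psi=\alpha\,e^{i(\theta+\hat m)}\Psi,\qquad
\hat B^+(x)\Psi\,dx=e^{-i(\theta+\hat m)}\Bigl(\alpha\,dx+\frac{dM}{\alpha}\Bigr)\Psi .
\end{equation}

\subsection{Means of stochastic integrals}

For a predictable process $a(x)$ with $\E\int|a|^2dx<\infty$ put
$Z[a]=\int a\,dM/\alpha$. The It\^o isometry \cite{Bremaud} states that
\begin{equation}\label{ito}
\E Z[a]=0,\qquad \E|Z[a]|^2=\E\int|a(x)|^2dx.
\end{equation}
Applied componentwise, it also holds when $a$ takes values in the Hilbert space of
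the reservoir.

The Mecke equation \cite{LP} reads
$\E\int G(\Pi,y)\Pi(dy)=\E\int G(\Pi+y,y)\alpha^2(y)dy$. Adding a photon at $y$ does
not change $a(y)$. Hence, for bounded $F$,
\begin{equation}\label{mecke}
\fl \E\bigl(F\,Z[a]\bigr)=\E\int\alpha(y)a(y)D_yF\,dy,\qquad D_yF=F(\Pi+y)-F(\Pi).
\end{equation}

\section{Correlation functions and variance of the quadratures}\label{s4}

From (\ref{perm}), the Poisson characteristic functional and the Gaussian statistics
of $\hat m$ we obtain
\begin{eqnarray}
\fl \langle\hat B(x)\rangle=\alpha(x)\exp\bigl\{-\gamma K_0/2+\Lambda[g_x]\bigr\},
\label{c1}\\
\fl \langle\hat B^+(x)\hat B(y)\rangle=\alpha(x)\alpha(y)
\exp\bigl\{-\gamma K_0+\K(x,y)+\Lambda[g_y-g_x]\bigr\},\label{c2}\\
\fl \langle\hat B(x)\hat B(y)\rangle=\alpha(x)\alpha(y)
\exp\bigl\{-\gamma K_0-\K(x,y)+ig(y,x)+\Lambda[g_x+g_y]\bigr\},\label{c3}
\end{eqnarray}
where $g_x=g(x,\cdot)$ and $\Lambda[a]=\int\alpha^2(e^{ia}-1)dx$. These are the
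two-channel form of the moments in \cite{BKH}. They determine $S(\Omega)$ exactly,
but as a difference of large terms. For a lower bound we need a sum of non-negative
terms instead.

Define the real predictable processes $p$, $q$, $w$ and $u$ by
\begin{equation}
\zeta(x)=f^*(x)e^{i\theta(x)}=p+iq,\qquad w=\alpha p,\qquad u=\alpha q.
\end{equation}
Both $|w|$ and $|u|$ are bounded by the integrable function $\alpha|f|$. Equation
(\ref{action}) gives
\begin{eqnarray}
\hat X[f]\Psi=\int\bigl[\cos\hat m(x)\,d\xi(x)+\sin\hat m(x)\,d\eta(x)\bigr]\Psi,\\
d\xi=2w\,dx+\zeta^*\frac{dM}{\alpha},\qquad
d\eta=-2u\,dx-i\zeta^*\frac{dM}{\alpha}.\label{xieta}
\end{eqnarray}
The reservoir averages are
\begin{eqnarray*}
\langle\cos\hat m(x)\cos\hat m(y)\rangle=e^{-\gamma K_0}\cosh\K(x,y),\\
\langle\sin\hat m(x)\sin\hat m(y)\rangle=e^{-\gamma K_0}\sinh\K(x,y).
\end{eqnarray*}
The mixed averages vanish, and $\langle\cos\hat m\rangle=e^{-\gamma K_0/2}$.

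For a kernel $G$ write $Q_G[d\xi]=\E\int\!\!\int d\xi^*(x)G(x,y)d\xi(y)$, and let
$\Var Z=\E|Z-\E Z|^2$. We arrive at the exact decomposition
\begin{equation}\label{exact}
v\equiv e^{\gamma K_0}V[f]=\Var\int d\xi+Q_{\cosh\K-1}[d\xi]+Q_{\sinh\K}[d\eta].
\end{equation}
Functions of $\K$ are taken pointwise. Every pointwise power of $\K$ is a positive
semidefinite kernel, by the Schur product theorem. Therefore
\begin{equation}\label{three}
v\ge\Var\int d\xi+Q_{\K}[d\eta]+\frac12Q_{\K^2}[d\xi].
\end{equation}

For a continuous positive semidefinite $G$, the quantity $Q_G^{1/2}$ is a seminorm.
Writing $G$ as a Gram kernel and using (\ref{ito}), we also have
\begin{equation}\label{itoQ}
Q_G[a\,dM/\alpha]=\E\int G(x,x)|a(x)|^2dx.
\end{equation}

\section{Spectrum of quadrature fluctuations: limit and control}\label{s5}

\subsection{Lower bound for arbitrary pulses}\label{s51}

By (\ref{spec}), it suffices to prove (\ref{lower}) for $V[f]$ with
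$\int|f|^2dx=1$. Since $V[f]\ge e^{-K_0}v$, we may bound $v$ instead. If $v>1/16$
there is nothing to prove, so we assume $v\le1/16$.

\emph{Step 1: the term $\gamma$.} The imaginary part of $\int d\xi$ is $-Z[q]$.
Equations (\ref{three}) and (\ref{ito}) give
\begin{equation}\label{lock}
\E\int q^2dx\le v,\qquad P\equiv\E\int p^2dx\ge1-v.
\end{equation}

The spectrum $\sigma$ is the sum of a non-negative vacuum part and the even thermal
part $\sigma_T=2|\im H|/(e^{|\omega|/\Theta}-1)$. Let $\K_T$ be the kernel built from
$\sigma_T$. It is real and positive semidefinite, so
$Q_\K[d\eta]\ge Q_{\K_T}[d\eta]\ge Q_{\K_T}[\im d\eta]$. Since
$\im d\eta=-p\,dM/\alpha$, Eq.\ (\ref{itoQ}) yields
\begin{equation}\label{floor}
v\ge\gamma P\int\sigma_T\frac{d\omega}{2\pi}\ge c\gamma.
\end{equation}
This proves (\ref{lower}) when $\varepsilon\le\gamma$. From now on
$\varepsilon>\gamma$.

\emph{Step 2: reservoir noise bounds $u$ and $w$.} We apply the triangle inequality
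to (\ref{xieta}) and use (\ref{three}), (\ref{itoQ}) and (\ref{floor}):
\begin{eqnarray}
2Q_\K^{1/2}[u\,dx]\le\sqrt v+\sqrt{\gamma K_0}\le C\sqrt v,\label{Qu}\\
2Q_{\K^2}^{1/2}[w\,dx]\le\sqrt{2v}+\gamma K_0\le C\sqrt v.\label{Qw}
\end{eqnarray}
Introduce $u_\pm=(u_1\pm u_2)/\sqrt2$ and $w_\pm=(w_1\pm w_2)/\sqrt2$. In this basis
$\K$ is diagonal with entries $\gamma(1\pm\rho)K$, and $\K^2$ is diagonal with entries
$\gamma^2(1\pm\rho^2)K^2$.

Condition (ii) and $\Theta>0$ give $\sigma(\omega)\ge c(1+|\omega|)^{-3}$ for
$\omega\ge-1$. The spectrum of $K^2$ is $\sigma*\sigma/2\pi$. For $\omega\ge0$ it is
at least
\[
\int_{-1}^0\sigma(\omega')\sigma(\omega-\omega')\frac{d\omega'}{2\pi}
\ge c(1+\omega)^{-3}.
\]
The Fourier transform of a real function has even modulus, so these bounds on
$\omega\ge0$ control the norm
\[
\|a\|_*^2=\E\int\frac{|\tilde a(\omega)|^2}{(1+|\omega|)^3}\,\frac{d\omega}{2\pi}.
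\]
Thus (\ref{Qu}) and (\ref{Qw}) imply
\begin{equation}\label{norms}
\gamma(1\pm\rho)\|u_\pm\|_*^2\le Cv,\qquad\gamma^2(1\pm\rho^2)\|w_\pm\|_*^2\le Cv.
\end{equation}

\emph{Step 3: squeezing requires a correlation of order one.} Put $G_s=\sin g$,
$G_c=1-\cos g$ and $(a,Gb)=\E\int\!\!\int a(x)G(x,y)b(y)\,dx\,dy$. A photon added at
$y$ multiplies $\zeta(x)$ by $e^{ig(x,y)}$. Hence
\begin{eqnarray}
D_yw(x)=-G_c(x,y)w(x)-G_s(x,y)u(x),\label{Dw}\\
D_yu(x)=-G_c(x,y)u(x)+G_s(x,y)w(x).\label{Du}
\end{eqnarray}
The real part of $\int d\xi$ is $2\int w\,dx+Z[p]$, and its variance is at most $v$.
Its covariance with $Z[p]$ is therefore at most $\sqrt v$. By (\ref{mecke}) and
(\ref{Dw}), this covariance equals $P-2(w,G_cw)-2(u,G_sw)$. With (\ref{lock}) we get
\begin{equation}\label{need}
(w,G_cw)+(u,G_sw)\ge\frac{1-v-\sqrt v}{2}\ge\frac14.
\end{equation}

\emph{Step 4: removal of the kink in the response.} The kernel $G_s$ has a kink at
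zero delay, so its Fourier transform falls only as $\omega^{-2}$. The norms
(\ref{norms}) therefore do not control $(u,G_sw)$ at high frequencies. We remove the
kink with a second use of (\ref{mecke}).

Fix a real smooth function $\varphi$ of compact support with $\int\varphi^2dt=1$. Let
$\kappa(t)=\int\varphi(t+\tau)\varphi(\tau)d\tau$. This function is smooth, even and
compactly supported, and $\kappa(0)=1$. For real $\tau$ define
\[
F_\tau=\int\varphi(t-\tau)u(x)\,dx,\qquad Z_\tau=Z[\varphi(t-\tau)q].
\]
The first quantity involves only $u_+$. Parseval's identity with (\ref{norms}), and
(\ref{ito}) with (\ref{lock}), give
\[
\int\E F_\tau^2\,d\tau\le C\|u_+\|_*^2\le\frac{Cv}{\varepsilon\gamma},\qquad
\int\E Z_\tau^2\,d\tau\le v.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{J}
J\equiv\int\E(F_\tau Z_\tau)\,d\tau\quad\mbox{satisfies}\quad
|J|\le\frac{Cv}{\sqrt{\varepsilon\gamma}}.
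\end{equation}
On the other hand, (\ref{mecke}) and (\ref{Du}) give
$J=(w,\kappa G_su)-(u,\kappa G_cu)$, where $\kappa=\kappa(t-t')$. Inequality
(\ref{need}) now takes the form
\begin{equation}\label{four}
\frac14\le J+(w,G_cw)+(u,\kappa G_cu)+(u,G_rw),
\end{equation}
with $G_r(x,y)=G_s(x,y)-\kappa(t-t')G_s(y,x)$.

\emph{Step 5: the remaining kernels.} In the $\pm$ basis the kernels are diagonal and
depend only on the delay. With $\chi=\gamma h(t)$, their entries are
\begin{eqnarray*}
G_s^\pm(t)=\sin\chi\pm\sin\rho\chi,\qquad
G_c^\pm(t)=(1-\cos\chi)\pm(1-\cos\rho\chi),\\
G_r^\pm(t)=G_s^\pm(t)-\kappa(t)G_s^\pm(-t).
\end{eqnarray*}
For bounded $\chi$, all $\chi$-derivatives of $\sin\lambda\chi$ and $\cos\lambda\chi$
are Lipschitz in $\lambda\in[-1,1]$. Moreover, $G_s^\pm$ vanishes to first order and
$G_c^\pm$ to second order at $\chi=0$. By condition (i), $G_s^\pm$ and its first three
time derivatives are then bounded by $C\gamma(1\pm\rho)e^{-ct}$ on $t>0$. The
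corresponding bound for $G_c^\pm$ is $C\gamma^2(1\pm\rho^2)e^{-ct}$.

The functions $G_c^\pm$ and $\kappa G_c^\pm$ are continuously differentiable at $t=0$.
So is $G_r^\pm$: it vanishes there, and both its one-sided derivatives equal
$(G_s^\pm)'(+0)$ because $\kappa(0)=1$. Estimate (\ref{fourier}) therefore applies to
all three. Combining it with Parseval's identity, (\ref{norms}) and
$\varepsilon>\gamma$, we find
\begin{eqnarray*}
\fl |(w,G_cw)|\le C\gamma^2\sum_\pm(1\pm\rho^2)\|w_\pm\|_*^2\le Cv,\\
\fl |(u,\kappa G_cu)|\le C\gamma^2\bigl[\|u_+\|_*^2+(1-\rho)\|u_-\|_*^2\bigr]
\le Cv\Bigl(\frac\gamma\varepsilon+\gamma\Bigr)\le Cv,\\
\fl |(u,G_rw)|\le C\gamma\sum_\pm(1\pm\rho)\|u_\pm\|_*\|w_\pm\|_*
\le\frac{Cv}{\sqrt\gamma}\Bigl(\sqrt{\frac{\varepsilon}{1+\rho^2}}
+\frac1{\sqrt\varepsilon}\Bigr).
\end{eqnarray*}
The last line uses $1-\rho^2=\varepsilon(1-\rho)$. For $\rho=1$ the terms with the
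minus sign are absent.

Since $\varepsilon\le2$ and $\gamma\le1$, each term on the right of (\ref{four}) is at
most $Cv/\sqrt{\varepsilon\gamma}$. Hence $v\ge c\sqrt{\varepsilon\gamma}$. Together
with (\ref{floor}), this proves (\ref{lower}).

The bound extends to mixtures of coherent states, because variance is concave in the
state. It also survives passive linear optics in front of the detector, which only
changes $f$ and admixes vacuum.

\subsection{Pulse sequence that reaches the bound at a chosen frequency}\label{s52}

In this subsection the constants may also depend on $\Omega$ and $R$. The symbol
$O(a)$ denotes a state vector of norm at most $Ca$.

\emph{Choice of delays.} We need distinct delays $t_1,\dots,t_L>0$, with $L\le2R$, and
real weights $\mu_l$ such that
\begin{equation}\label{weights}
\sum_{l=1}^L\mu_le^{i\Omega t_l}h^{2n+1}(t_l)=\delta_{n0},\qquad n=0,\dots,R-1.
\end{equation}
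For $\Omega\ne0$, the $2R$ functions $h^{2n+1}\cos\Omega t$ and
$h^{2n+1}\sin\Omega t$ are linearly independent on $t>0$. Indeed, by (\ref{sumrule})
they vanish at $t\to+0$ with the distinct orders $2n+1$ and $2n+2$. There are thus
$2R$ points at which the matrix of their values is invertible, and (\ref{weights}) has
a solution. For $\Omega=0$ the same argument requires only $R$ points. The delays and
weights do not depend on $\gamma$ or $\rho$.

\emph{Pulses and local oscillator.} Take a parameter $s$ with
$\sqrt{\gamma/2}\le s\le1$, and set
\begin{equation}
N=s/\gamma^2,\qquad\delta=\sqrt{\gamma/s}.
\end{equation}
The pump is rectangular on $[0,\delta]$ and has mean photon number $N$ in each channel.
The $l$th probe is rectangular on $[t_l,t_l+\delta]$ and has mean photon number
$1/\gamma$, all in channel~1. Since $\delta\le(2\gamma)^{1/4}$, the pulses do not
overlap for small $\gamma$.

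The local oscillator follows the mean nonlinear phase:
\begin{eqnarray}
f(x)=\delta^{-1/2}r_{1j}\,e^{i\E\theta(x)}\quad\mbox{on the pump},\\
f(x)=-\frac i2\mu_l\,\delta^{1/2}e^{i\E\theta(x)}\quad\mbox{on probe $l$},
\end{eqnarray}
and it is zero elsewhere. Thus $\int|f|^2dx\ge1$. It measures the amplitude quadrature
of the pump and, with small weights, the phase quadratures of the probes.

Put $\vartheta(x)=\hat m(x)+\int g(x,y)\,dM(y)$ and
\[
\nu=N^{-1/2}\int_0^\delta(dM_1+\rho\,dM_2).
\]
This is a normalized fluctuation of the pump photon numbers. Since $N\ge1$ for small
$\gamma$, each moment of $\nu$ is bounded uniformly in $N$. At a fixed time,
$\vartheta_1$, $\vartheta_2$ and $\nu$ commute and can be treated as ordinary random
variables. Integrals over time will be estimated by the triangle inequality or by
(\ref{ito}). We omit the vector $\Psi$ on the right-hand sides below.

\emph{Contribution of the pump.} By (\ref{action}), the pump contributes to
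$\hat I_\Omega\Psi$ the vector
\begin{equation}\label{pump}
\fl \frac{2\sqrt N}{\delta}\int_0^\delta e^{i\Omega t}
(\cos\vartheta_1+\rho\cos\vartheta_2)\,dt
+\frac1{\sqrt N}\sum_jr_{1j}\int_0^\delta e^{i\Omega t}e^{-i\vartheta_j}dM_j.
\end{equation}
Within the pump $|h(t-t')|\le C\delta$, and $\gamma^2N\delta^2=\gamma$. We also have
\[
\vartheta_1\pm\vartheta_2=\hat m_1\pm\hat m_2
+\gamma(1\pm\rho)\int h(t-t')(dM_1\pm dM_2).
\]
The Gaussian and Poisson fourth moments then give
\[
\langle\vartheta_j^4\rangle\le C\gamma^2,\qquad
\langle(\vartheta_1+\vartheta_2)^4\rangle\le C\varepsilon^2\gamma^2.
\]
Now use
\[
|\cos\vartheta_1+\rho\cos\vartheta_2-\varepsilon|\le
\frac12|\vartheta_1+\vartheta_2|\,|\vartheta_1-\vartheta_2|
+\frac\varepsilon2\vartheta_2^2.
\]
The right side has norm at most $C\gamma\sqrt\varepsilon$. The first term of
(\ref{pump}) is therefore a constant plus $O(\sqrt{\varepsilon s})$. This is the
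bending of the uncertainty ellipse, and it cancels between the channels when
$\rho=-1$. By (\ref{ito}), the second term is $\nu+O(\sqrt\gamma+\delta)$. Since
$\sqrt\gamma\le\delta$, the pump contributes
\begin{equation}\label{pump2}
\mbox{const}+\nu+O(\sqrt{\varepsilon s}+\delta).
\end{equation}

\emph{Contribution of the probes.} Probe $l$ contributes
\begin{equation}\label{probe}
-\frac{\mu_l}{\delta\sqrt s}\int_{t_l}^{t_l+\delta}e^{i\Omega t}\sin\vartheta_1\,dt
+O(\delta).
\end{equation}
The remainder is the stochastic integral in (\ref{action}), estimated by (\ref{ito}).
On this interval
\[
\vartheta_1(t)=\sqrt s\,h(t_l)\,\nu+O(\sqrt\gamma).
\]
The error has three sources. Reservoir noise has variance $\gamma K_0$. The variation
of $h$ across the pulses gives a variance of at most $C\gamma^2N\delta^2=C\gamma$. The
photon noise of the probes gives at most $C\gamma^2\gamma^{-1}=C\gamma$.

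The sine is Lipschitz, and $e^{i\Omega t}=e^{i\Omega t_l}+O(\delta)$ on the probe.
Summing (\ref{probe}) over $l$, we obtain
\begin{equation}\label{probe2}
\fl -\frac1{\sqrt s}\sum_l\mu_le^{i\Omega t_l}\sin[\sqrt s\,h(t_l)\nu]+O(\delta)
=-\nu+O(s^R+\delta).
\end{equation}
Here we used (\ref{weights}) and Taylor's formula, whose remainder is at most
$Cs^R|\nu|^{2R+1}$.

The fluctuation $\nu$ cancels between (\ref{pump2}) and (\ref{probe2}). A variance
does not exceed the second moment about any constant, so
\begin{equation}\label{budget}
S(\Omega)\le C\Bigl(\varepsilon s+\frac\gamma s+s^{2R}\Bigr).
\end{equation}
The choice $s=\min\{\sqrt{\gamma/\varepsilon},\,\gamma^{1/(2R+1)}\}$ is admissible and
gives (\ref{upper}). This argument also holds at zero temperature.

\subsection{Depth of the spectrum and the role of the control pulse}\label{s53}

Let $S_{\min}(\Omega)$ be the infimum of the spectrum over all coherent inputs and
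local oscillators. Since $R$ is arbitrary, (\ref{lower}) and (\ref{upper}) give, at
every fixed $\Omega$ and as $\gamma\to0$,
\begin{eqnarray}
c\sqrt{(1+\rho)\gamma}\le S_{\min}(\Omega)\le C\sqrt{(1+\rho)\gamma}
\qquad\mbox{if }1+\rho\ge\gamma^{a},\label{main1}\\
S_{\min}(\Omega)=\gamma^{1+o(1)}\qquad\mbox{if }1+\rho\le\gamma.\label{main2}
\end{eqnarray}
Here $a$ is any fixed number in $(0,1)$, and $C$ depends on $a$ and $\Omega$. The
delays and weights in (\ref{weights}) select the frequency. The XPM coefficient sets
the order of the depth.

For $\Omega=0$ and fixed $\rho>-1$, one probe suffices, and the leading coefficient of
this scheme can be calculated. All kernels in (\ref{c1})--(\ref{c3}) are continuous,
so we may let the pulse duration tend to zero at fixed photon numbers. Give the probe
$\gamma^{-2}$ photons and the local-oscillator weight $\gamma/[2\sqrt s\,h(t_1)]$ in
place of $\mu_1\delta/2$, and take $s$ of order $\sqrt\gamma$. Expanding the sine and
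cosine as above, we find that $\hat I_0\Psi$ equals
\[
\mbox{const}-\sqrt N\,[\hat m_1^2(0)+\rho\,\hat m_2^2(0)]
-\frac{\hat m_1(t_1)}{\sqrt s\,h(t_1)}+O(\gamma^{1/2}).
\]
The two noise terms are uncorrelated. Their variances are
$2K_0^2(1+\rho^2+2\rho^3)s$ and $\gamma K_0/[s\,h^2(t_1)]$. The shot noise is
$1+\rho^2+O(\gamma^{3/2})$. Optimizing $s$ gives
\begin{equation}\label{explicit}
S(0)=\frac{2\,[\,2K_0^3(1+\rho^2+2\rho^3)\,\gamma\,]^{1/2}}{(1+\rho^2)\,|h(t_1)|}
+O(\gamma^{3/4}).
\end{equation}

For a weakly damped oscillator of frequency $\omega_0$ and thermal occupation $n_T$,
one has $\max h\approx\omega_0$ and $K_0\approx\omega_0(n_T+1/2)$. At $\rho=0$, with
the probe delayed by a quarter period, (\ref{explicit}) becomes
$S\approx(2n_T+1)^{3/2}(\gamma\omega_0)^{1/2}$. For a peak phase shift of $10^{-6}$
per photon and $n_T\ll1$, this leading term is $1.0\times10^{-3}$. Equation
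(\ref{single}) gives $4.5\times10^{-3}$ at the same phase shift.

This comparison is made at a fixed phase shift per photon, that is, for a given piece
of medium. In terms of the pump photon number, the scheme gives $S\sim N^{-1/3}$ for
fixed $\rho>-1$. That is the scaling of the ideal single mode, now reached in spite of
the reservoir noise. For $\rho=-1$ it gives $S\le CN^{-2R/(4R+1)}$.

Finally, consider the arrangement of \cite{PC}, in which only channel~1 is detected.
Let the control pulse be in any state uncorrelated with pulse~1. By (\ref{io}),
$\hat B_1(t)$ is the output without the control pulse, multiplied by
$\exp[i\rho\gamma\int h(t-t')\hat n_2(t')dt']$. These factors commute with each other
and with that output. Channel~1 is thus a mixture of phase-modulated copies of the
uncontrolled field.

Each phase modulation can be absorbed into $f$, and variance is concave. Hence a
control pulse can move the minimum of the spectrum, as found in \cite{PC}, but cannot
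lower it below the value that an optimal local oscillator gives without the control.
Applying (\ref{lower}) with $\rho=0$ and channel~2 empty, we get
$S(\Omega)\ge c\sqrt\gamma$ for one-channel detection at every $\rho$. The improvement
(\ref{main2}) therefore requires joint detection of both channels.

\section{Conclusion}\label{s6}

We have determined the order of the deepest quadrature squeezing that SPM and XPM
produce from coherent light in a causal inertial Kerr medium. The result holds without
linearization and with reservoir noise, for pulses of any duration, shape and energy.

For every fixed $\rho>-1$ the optimum is of order $\gamma^{1/2}$. For $\rho=-1$ the
bending of the uncertainty ellipse cancels between the channels, and the exponent
becomes~$1$. Both exponents exceed the single-mode value $2/5$. They are reached at
any prescribed frequency by choosing the delays of the probes.

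Three points remain open. The best constant in (\ref{main1}) is not determined. At
$\rho=-1$ the two bounds differ by a factor $\gamma^{o(1)}$. Our proof of the lower
bound uses $T>0$, and its constant is not uniform as $T\to0$.

The model has equal SPM coefficients and no loss, dispersion or instantaneous
nonlinearity. The optimal pulses are shorter than the response time. The scheme is
therefore suited to slow vibrational or orientational nonlinearities, and it does not
apply directly to silica fibre.

\end{document}
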